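# Every realizability topos has an extensional cover

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van Oosten proved that every realizability topos is a quotient of a realizability topos on a total combinatory algebra. We show that the algebra can be chosen *extensional*, of the same cardinality, and with the maximal consistent λ-theory $\mathcal H^*$. The covering morphism is local. We then determine exactly which realizability toposes on *ordered* partial combinatory algebras have an extensional cover, and which have a local one. We also show that every topos arising from a tripos over Set is a subtopos of a relative realizability topos on an extensional total combinatory algebra.

## 1. Introduction

### Terminology

We work in ZFC. For possibly undefined expressions, $t\le t'$ implies that both sides are defined, and $t\preceq t'$ means that $t\le t'$ whenever $t'$ is defined.

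An *ordered pca* is a poset $A$ with a partial application such that $a'b'\preceq ab$ whenever $a'\le a$ and $b'\le b$. It comes with a *filter* $A^\#$: an upward closed subset, closed under defined applications, containing elements $k,s$ such that
$$kab\le a,\qquad sab\text{ is defined},\qquad sabc\preceq ac(bc).$$
It is *absolute* if $A^\#=A$, and *discrete* if its order is equality. Its realizability topos is $\mathsf{RT}(A)$.

A *pca* is a discrete absolute ordered pca; this includes the pcas of [13]. A discrete ordered pca is *nontrivial* if it has more than one element, and it is then infinite.

An *extensional algebra* is a discrete ordered pca with total application in which $a=b$ whenever $ax=bx$ for all $x$. Such an algebra is a model of the λβη-calculus. Its *theory* is the set of equations between closed λ-terms that it satisfies.

An *antichain* is a set in which no two distinct elements have a common lower bound. A *quotient* of a topos is the codomain of a geometric surjection from it. *Retracts* are taken with respect to geometric morphisms. A geometric morphism $f$ is *local* if $f^*$ is full and faithful and $f_*$ has a right adjoint.

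### Previous results

Johnstone and Robinson [7] showed that the effective topos $\mathit{Eff}$ is not a realizability topos on a total pca. Van Oosten [13] proved that nevertheless, for every pca $A$, the topos $\mathsf{RT}(A)$ is a quotient of $\mathsf{RT}(B)$ for a total pca $B$. His $B$ consists of partial functions that interrogate one another, and it is not extensional.

Faber and van Oosten [2] characterized the pcas that are equivalent to total ones. Zoethout [17] extended the partial function construction and the geometric surjection to ordered pcas with filters. His covering algebra is itself ordered and relative.

Work of Hofstra [3] and of van Oosten and Zou [14], together with Miquel's completeness theorem [11], embeds every tripos over Set in the tripos of an *ordered* pca.

### New results

Let $\mathcal H^*$ be the theory of Scott's model $D_\infty$. It is a maximal consistent λ-theory [1, §§16.2, 19.2].

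**Theorem A.** *For every nontrivial pca $A$ there are an absolute extensional algebra $E$, with $|E|=|A|$ and theory $\mathcal H^*$, and a local geometric morphism*
$$\mathsf{RT}(E)\longrightarrow\mathsf{RT}(A).$$
*The same holds for nontrivial discrete $A$ with a filter; $E$ then also carries a filter.*

By maximality of $\mathcal H^*$, no further equation between λ-terms can be imposed on $E$.

**Theorem B.** *Let $A$ be an absolute ordered pca without a least element. (If $A$ has a least element, then $\mathsf{RT}(A)\simeq\mathrm{Set}$.)*

1. *$\mathsf{RT}(A)$ is a subtopos of $\mathsf{RT}(E)$ for some absolute extensional algebra $E$.*
2. *The following are equivalent:*
   - (a) *$\mathsf{RT}(A)$ is a quotient of $\mathsf{RT}(B)$ for some pca $B$;*
   - (b) *$\mathsf{RT}(A)$ is a retract of $\mathsf{RT}(E)$ for some absolute extensional algebra $E$;*
   - (c) *there are an infinite antichain $C\subseteq A$, a function $c:A\to C$ and an element $r\in A$ such that $c(a)=c(b)$ implies $ra\le b$.*
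3. *The following are equivalent:*
   - (a) *there is a local morphism $\mathsf{RT}(B)\to\mathsf{RT}(A)$ for some pca $B$;*
   - (b) *there is one with $B$ an absolute extensional algebra;*
   - (c) *there is $r\in A$ such that, for every $a$, the element $ra$ is the least element of ${\downarrow}a$;*
   - (d) *$\mathsf{RT}(A)\simeq\mathsf{RT}(A_0)$ for some nontrivial pca $A_0$.*

Example 6.2 shows that these three classes of toposes are distinct.

**Theorem C.** *Every topos constructed from a tripos over Set is a subtopos of $\mathsf{RT}(E)$ for some extensional algebra $E$ with a filter.*

In Theorems B and C, too, the extensional algebras can be taken to have theory $\mathcal H^*$.

To my knowledge these three theorems are new. The new content of Theorem A is extensionality and the theory $\mathcal H^*$; locality alone can also be deduced for van Oosten's cover from [13] and [2]. Section 7 shows that his cover of $\mathit{Eff}$ is not equivalent to an extensional one, and that no cover of $\mathit{Eff}$ on a total pca is open.

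The construction uses a Krivine-style stack machine, guided by Streicher and Reus's description of $D_\infty$ as a continuation model [16]. The congruence proof follows Milner's context lemma [9], and the adequacy proof follows Plotkin's method [15]. The use of constants in one direction and codes in the other follows Longley [8] and van Oosten [13].

## 2. Preliminaries

Every ordered pca has the following facilities, all given by elements of $A^\#$ [17, §2]:

- λ-abstraction and recursion;
- pairing and unpairing $p,p_0,p_1$, and numerals $\bar n$;
- tuples $[a_0,\dots,a_n]$, with projections $(x)_i$;
- case distinctions that evaluate only the selected branch.

Their defining equations hold with $\preceq$ in place of equality.

Let $DA$ be the set of downsets of $A$. A *predicate* on a set $X$ is a map $\varphi:X\to DA$. We write $\varphi\vdash\psi$ if a single $r\in A^\#$ maps $\varphi(x)$ into $\psi(x)$ for all $x$. Meets are given by pairing, and existential quantifiers by unions. This is the tripos defining $\mathsf{RT}(A)$.

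For maps $h,h':DA\to DB$, write $h\le h'$ if $h\vdash h'$ as predicates on $DA$. Write $h\cong h'$ if both inequalities hold.

We use the following standard facts; see [5], [4], [12, Chapter 2] and [17].

**(P1)** Predicates on $X$, up to mutual entailment, are the subobjects of the constant object $\nabla X$. This correspondence respects reindexing, images and the Heyting operations.

**(P2)** An adjunction between triposes whose left adjoint preserves finite meets induces a geometric morphism. It is an inclusion if the counit is invertible.

**(P3)** Let $h:A\to DB$ be monotone, with $h(a)\cap B^\#\ne\emptyset$ for $a\in A^\#$. Suppose that some $t\in B^\#$ satisfies $tbb'\in h(aa')$ whenever $aa'$ is defined, $b\in h(a)$ and $b'\in h(a')$. Then $h$ is an *applicative morphism*, *tracked* by $t$. Its extension to $DA$ by unions preserves entailment, finite meets and existential quantifiers, and induces a regular functor $\mathsf{RT}(h)$. This assignment is 2-functorial. If $h$ has a right adjoint between the triposes, then $\mathsf{RT}(h)$ is the inverse image of the morphism in (P2).

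**(P4)** If $A$ is absolute, $\nabla$ is full and faithful and right adjoint to the global sections functor $\Gamma$. The assemblies, with tracked functions as maps, form a full subcategory of $\mathsf{RT}(A)$. Assemblies whose sets of realizers are principal downsets are projective. In particular $\mathbf A=(A,\ a\mapsto{\downarrow}a)$ is projective.

## 3. The extensional algebra

Let $A$ be any ordered pca.

### Terms and names

Let $\mathcal T$ be the set of terms built by formal application from the constants
$$\mathsf K,\quad\mathsf S,\quad\mathsf{App},\quad\mathsf{Run},\quad\mathsf{Nil},\quad\underline a\ \ (a\in A).$$
Let $\mathcal T^\#$ consist of the terms in which $\underline a$ occurs only for $a\in A^\#$. Define codes in $A$ by
$$\#\underline a=[\bar0,a],\qquad \#(MN)=[\bar1,\#M,\#N],$$
and give $\mathsf K,\mathsf S,\mathsf{App},\mathsf{Run},\mathsf{Nil}$ the codes $[\bar2],\dots,[\bar6]$, in that order. Terms in $\mathcal T^\#$ have codes in $A^\#$.

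A *naming* is a partial function $\nu:\mathcal T\rightharpoonup A$ with two properties:

- if $M\ne N$ are in its domain, then $\nu(M)$ and $\nu(N)$ have no common lower bound;
- some $u\in A^\#$ satisfies $u\,\nu(N)\le\#N$ for all $N$ in its domain.

The empty function is always a naming. Fix a naming $\nu$.

### The machine

A *stack* is an infinite sequence of terms, all but finitely many equal to $\mathsf{Nil}$. Write $M\cdot\pi$ for the stack with head $M$ and tail $\pi$; every stack has this form. Let $\omega$ be the stack consisting entirely of $\mathsf{Nil}$.

Define the relation $M\star\pi\Downarrow a$, for $a\in A$, inductively by the following rules.

| Conclusion | Premises |
|---|---|
| $\underline a\star\pi\Downarrow a$ | none |
| $MN\star\pi\Downarrow a$ | $M\star N\cdot\pi\Downarrow a$ |
| $\mathsf K\star M\cdot N\cdot\pi\Downarrow a$ | $M\star\pi\Downarrow a$ |
| $\mathsf S\star L\cdot M\cdot N\cdot\pi\Downarrow a$ | $LN(MN)\star\pi\Downarrow a$ |
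| $\mathsf{App}\star M\cdot N\cdot\pi\Downarrow a$ | $M\star\omega\Downarrow b$, $\ N\star\omega\Downarrow c$, and $bc=a$ in $A$ |
| $\mathsf{Run}\star M\cdot\pi\Downarrow a$ | $M\star\omega\Downarrow b$, $\ b\le\nu(N)$, and $N\star\pi\Downarrow a$ |

There is no rule for $\mathsf{Nil}$. In the last rule, $b$ determines $N$. By induction on derivations, each $M\star\pi$ therefore has at most one value.

Write $M\lesssim N$ if $M\star\pi\Downarrow a$ implies $N\star\pi\Downarrow a$ for all $\pi$ and $a$. Write $M\approx N$ if $M\lesssim N\lesssim M$.

**Lemma 3.1.** *The relation $\approx$ is a congruence for application.*

*Proof.* Suppose $M\lesssim N$. Let $Q$ and $\sigma$ be a term and a stack that may contain a variable $x$, and write $[M]$ for substitution of $M$ for $x$. We prove
$$(Q\star\sigma)[M]\Downarrow a\quad\Longrightarrow\quad(Q\star\sigma)[N]\Downarrow a$$
for all $Q,\sigma,a$, by induction on the height of the derivation on the left.

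Suppose first that $Q\ne x$. Then the outer form of $Q$ determines the last rule. Each evaluation premise has the form $(Q'\star\sigma')[M]\Downarrow a'$. Here $Q'$ and $\sigma'$ are obtained from $Q$ and $\sigma$ as the rule prescribes, except that in the rule for $\mathsf{Run}$ one $Q'$ is the named term, which does not contain $x$. Apply the induction hypothesis to the premises, and then apply the same rule.

Now suppose $Q=x$. The given derivation is also a derivation of $(M\star\sigma)[M]\Downarrow a$. Since $M\neq x$, the case just treated gives $M\star\sigma[N]\Downarrow a$. As $M\lesssim N$, we obtain $N\star\sigma[N]\Downarrow a$.

Taking $Q=Lx$ and $Q=xL$ proves the lemma. ∎

Put $E=E(A,\nu)=\mathcal T/{\approx}$, and let $E^\#$ be the image of $\mathcal T^\#$. We often write a term for its class.

**Lemma 3.2.** *$E$ is a nontrivial extensional algebra, and it is absolute if $A$ is. The map $a\mapsto\underline a$ is injective, and in $E$ we have*
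$$\underline a\,e=\underline a,\qquad \mathsf{App}\,\underline a\,\underline b=\underline{ab}\ \text{ if $ab$ is defined},\qquad \mathsf{Run}\,\underline b=N\ \text{ if }b\le\nu(N).\tag{1}$$

*Proof.* The rules directly give (1), as well as $\mathsf KMN\approx M$ and $\mathsf SLMN\approx LN(MN)$. The term $\underline a$ has value $a$ on every stack, whereas $\mathsf{Nil}$ has no value. So these terms are pairwise inequivalent.

Suppose $ML\approx NL$ for all $L$. Then $M$ and $N$ have the same values on every stack of the form $L\cdot\pi$. Every stack has this form, so $M\approx N$. ∎

### The interpreter

**Lemma 3.3.** *There are $\mathsf{ap},\mathsf{ev}\in A^\#$ such that*
$$\mathsf{ap}\,(\#M)(\#N)\le\#(MN),\qquad M\star\omega\Downarrow a\ \Longrightarrow\ \mathsf{ev}\,(\#M)\le a.$$

*Proof.* Take $\mathsf{ap}=\lambda xy.[\bar1,x,y]$.

Say that $z\in A$ *represents* a stack $(N_0,N_1,\dots)$ if $z\bar n\le\#N_n$ for all $n$. Then $w=k(\#\mathsf{Nil})$ represents $\omega$. Define
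$$\mathsf{tl}=\lambda zn.\,z(n+1),\qquad \mathsf{cons}=\lambda xzn.\ \text{if }n=0\text{ then }x\text{ else }z(n-1).$$
If $z$ represents $\pi$ and $x\le\#M$, then $\mathsf{tl}\,z$ represents the tail of $\pi$, and $\mathsf{cons}\,x\,z$ represents $M\cdot\pi$.

By recursion, choose $v\in A^\#$ such that, when $(x)_0\le\bar i$, we have $vxz\preceq t_i$, where
$$\begin{aligned}
t_0&=(x)_1,\\
t_1&=v\,(x)_1\,(\mathsf{cons}\,(x)_2\,z),\\
t_2&=v\,(z\bar0)\,(\mathsf{tl}^2z),\\
t_3&=v\,\big(\mathsf{ap}\,(\mathsf{ap}\,(z\bar0)(z\bar2))\,(\mathsf{ap}\,(z\bar1)(z\bar2))\big)\,(\mathsf{tl}^3z),\\
t_4&=\big(v\,(z\bar0)\,w\big)\big(v\,(z\bar1)\,w\big),\\
t_5&=v\,\big(u\,(v\,(z\bar0)\,w)\big)\,(\mathsf{tl}\,z).
\end{aligned}$$

We claim that $vxz\le a$ whenever $M\star\pi\Downarrow a$, $x\le\#M$ and $z$ represents $\pi$. Use induction on the derivation. The first four rules are immediate.

For $\mathsf{App}$, the two factors of $t_4$ lie below $b$ and $c$. So $t_4$ is defined and lies below $bc=a$.

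For $\mathsf{Run}$, we have $v(z\bar0)w\le b\le\nu(N)$, so $u(v(z\bar0)w)\le\#N$. The induction hypothesis for the last premise now applies.

Take $\mathsf{ev}=\lambda x.vxw$. ∎

## 4. The geometric morphisms

Define
$$\gamma(a)=\{\underline b: b\le a\}\subseteq E,\qquad \varepsilon(e)={\downarrow}\{\#M: M\in e\}\subseteq A.$$
These are applicative morphisms from $A$ to $E$ and from $E$ to $A$, tracked by $\mathsf{App}$ and $\mathsf{ap}$ respectively.

**Proposition 4.1.**

1. *For every naming, $\varepsilon\gamma\cong\mathrm{id}$, and $\varepsilon$ has a right adjoint $\rho$ with $\varepsilon\rho\cong\mathrm{id}$. Hence $\mathsf{RT}(A)$ is a subtopos of $\mathsf{RT}(E)$.*
2. *If $\nu$ is total and $\nu(\mathcal T^\#)\subseteq A^\#$, then $\gamma$ has a right adjoint, and $\mathsf{RT}(A)$ is a retract of $\mathsf{RT}(E)$.*
3. *If $A$ is discrete and nontrivial, then $\nu=\#$ is a naming. For this naming, $\gamma\dashv\varepsilon\dashv\rho$ induces a local morphism $\mathsf{RT}(E)\to\mathsf{RT}(A)$.*

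*Proof of 1.* The element $\lambda a.[\bar0,a]$ realizes $\mathrm{id}\le\varepsilon\gamma$. If $x\le\#M$ and $M\approx\underline b$, then $\mathsf{ev}\,x\le b$. So $\mathsf{ev}$ realizes $\varepsilon\gamma\le\mathrm{id}$.

Let $P,P_0,P_1$ be pairing and unpairing terms built from $\mathsf K$ and $\mathsf S$. For $\alpha\in DA$ put
$$\rho(\alpha)=\{e\in E:\text{ for some }r\in A,\ P_0e=\underline r\text{ and $r$ maps }\varepsilon(P_1e)\text{ into }\alpha\}.$$
If $r\in A^\#$ realizes $\varepsilon\varphi\vdash\psi$, then $P\underline r\in E^\#$ realizes $\varphi\vdash\rho\psi$.

For the converse it suffices to show $\varepsilon\rho\le\mathrm{id}$. Let $x\le\#M$, where $M\in e\in\rho(\alpha)$ with witness $r$. Then
$$\mathsf{ev}(\mathsf{ap}\,(\#P_0)\,x)\le r,\qquad \mathsf{ap}\,(\#P_1)\,x\in\varepsilon(P_1e).$$
So the inequality is realized by
$$\lambda x.\ \big(\mathsf{ev}(\mathsf{ap}\,(\#P_0)\,x)\big)\,\big(\mathsf{ap}\,(\#P_1)\,x\big).$$

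Thus $\varepsilon\dashv\rho$. From $\varepsilon\gamma\le\mathrm{id}$ we get $\gamma\le\rho$, and hence $\mathrm{id}\le\varepsilon\gamma\le\varepsilon\rho$. By (P2) there is an inclusion $i:\mathsf{RT}(A)\to\mathsf{RT}(E)$ with $i^*=\mathsf{RT}(\varepsilon)$.

*Proof of 2.* For $U\subseteq E$ put
$$\delta(U)={\downarrow}\{p\,\nu(N)\,a:\ N\in\mathcal T,\ a\in A,\ N\text{ maps }\gamma(a)\text{ into }U\}.$$
If $N\in\mathcal T^\#$ realizes $\gamma\varphi\vdash\psi$, then $p\,\nu(N)\in A^\#$ realizes $\varphi\vdash\delta\psi$.

For the converse it suffices to show $\gamma\delta\le\mathrm{id}$. Let $b\le p\,\nu(N)\,a$, where $N$ maps $\gamma(a)$ into $U$. Then $p_0b\le\nu(N)$ and $p_1b\le a$. By (1),
$$\mathsf{Run}\,(\mathsf{App}\,\underline{p_0}\,\underline b)\,(\mathsf{App}\,\underline{p_1}\,\underline b)=N\,\underline{p_1b}\in U.$$
Abstracting over $\underline b$ gives the required realizer in $E^\#$.

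So there is a geometric morphism $q:\mathsf{RT}(E)\to\mathsf{RT}(A)$ with $q^*=\mathsf{RT}(\gamma)$. Moreover $(qi)^*\cong\mathsf{RT}(\varepsilon\gamma)\cong\mathrm{id}$.

*Proof of 3.* Here the numerals are distinct and the projections are exact. So $\#$ is injective, and it is a naming with $u=\lambda x.x$. By (1), $\mathsf{Run}\,\underline{\#M}=M$, so $\mathsf{Run}$ realizes $\gamma\varepsilon\le\mathrm{id}$.

Together with $\varepsilon\gamma\cong\mathrm{id}$ and (P3), this gives $\mathsf{RT}(\gamma)\dashv\mathsf{RT}(\varepsilon)$ with invertible unit. By part 1, $\mathsf{RT}(\varepsilon)$ has a right adjoint. ∎

If $A$ is infinite, then $|A|\le|E|\le|\mathcal T|=|A|$. So part 3 proves Theorem A, apart from the identification of the theory, which is Proposition 5.1. Part 1, with the empty naming, proves Theorem B(1).

**Proof of Theorem C.** Miquel [11] proved that every tripos over Set is isomorphic to the tripos $\mathcal Q$ of an implicative algebra. By [10], an implicative algebra, with its application and with its separator as filter, is a total ordered pca $A$. The predicates of $\mathcal Q$ are the maps $\varphi:X\to A$. We have $\varphi\vdash\psi$ in $\mathcal Q$ exactly when some $r\in A^\#$ satisfies $r\varphi(x)\le\psi(x)$ for all $x$.

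We recall why $\mathcal Q$ is a subtripos of the realizability tripos of $A$ (compare [3, 14]). The map $\varphi\mapsto{\downarrow}\varphi$ preserves and reflects entailment. For $\alpha:X\to DA$, let $L\alpha$ be the existential quantification in $\mathcal Q$ of the predicate $(x,a)\mapsto a$ along the projection
$$\{(x,a):a\in\alpha(x)\}\to X.$$
Then $L\alpha\vdash\varphi$ if and only if $\alpha\vdash{\downarrow}\varphi$. By Beck–Chevalley, $L$ commutes with reindexing. Thus $L\dashv{\downarrow}$ and $L{\downarrow}\cong\mathrm{id}$. In particular, $L$ preserves the top element.

By Frobenius and Beck–Chevalley, $L\alpha\wedge L\beta\vdash\varphi$ holds if and only if $a\wedge b\vdash\varphi(x)$ holds in $\mathcal Q$ over
$$\{(x,a,b):a\in\alpha(x),\ b\in\beta(x)\}.$$
Since $\downarrow$ preserves meets and reflects entailment, this is equivalent to $\alpha\wedge\beta\vdash{\downarrow}\varphi$. So $L$ preserves binary meets.

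By (P2), the topos of $\mathcal Q$ is a subtopos of $\mathsf{RT}(A)$. By Proposition 4.1(1), $\mathsf{RT}(A)$ is a subtopos of $\mathsf{RT}(E(A,\emptyset))$. ∎

## 5. The theory of $E$

**Proposition 5.1.** *For every $A$ and $\nu$, the theory of $E(A,\nu)$ is $\mathcal H^*$.*

*Proof.* Let $D_0=A\cup\{\bot\}$ be the flat domain on the *set* $A$. Let $D_\infty$ be Scott's model over $D_0$, with the standard projections $d\mapsto d_n\in D_n\subseteq D_\infty$. It is extensional, $D_\infty\cong[D_\infty\to D_\infty]$, and
$$d=\bigsqcup_n d_n,\qquad (d_n)_m=d_{\min(n,m)},$$
$$d_{n+1}x=d_{n+1}x_n=(dx_n)_n,\qquad d_0x=d_0=(d\bot)_0.$$
See [1, §18.2]. By the theorem of Hyland and Wadsworth, its theory is $\mathcal H^*$ [1, §19.2].

*Interpretation.* For $z\in D_\infty$, let $[\![-]\!]_z:\mathcal T\to D_\infty$ preserve application and interpret the constants as follows:

- $\mathsf K$ and $\mathsf S$ have their usual meanings;
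- $\mathsf{Nil}\mapsto\bot$, $\ \underline a\mapsto a$, and $\mathsf{Run}\mapsto z$;
- $[\![\mathsf{App}]\!]_z\,x\,y=a$ if $x_0,y_0\in A$ and their application in $A$ is defined and equals $a$; otherwise it is $\bot$.

Put $\Phi(z)\,x=[\![N]\!]_z$ if $x_0\in A$ and $x_0\le\nu(N)$ in $A$, and put $\Phi(z)\,x=\bot$ if there is no such $N$. These operations are continuous because $D_0$ is flat. Let $[\![-]\!]$ be the interpretation at the least fixed point of $\Phi$.

For $\pi=N_1\cdot\ldots\cdot N_m\cdot\omega$ define
$$\mathrm{val}(M,\pi)=\big([\![MN_1\dots N_m]\!]\big)_0.$$
This does not depend on the choice of $m$, since $(d\bot)_0=d_0$. We prove
$$M\star\pi\Downarrow a\iff\mathrm{val}(M,\pi)=a.\tag{2}$$
The implication from left to right is an induction on derivations: each rule remains valid when $\Downarrow$ is replaced by $\mathrm{val}$.

*A logical relation.* For the converse, define relations $\lhd_n\subseteq D_n\times E$:

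- $d\lhd_0e$ if $d=\bot$, or if $d=a\in A$ and $e=\underline a$;
- $d\lhd_{n+1}e$ if $dx\lhd_n ey$ whenever $x\lhd_ny$.

By induction, $\{d:d\lhd_ne\}$ contains $\bot$ and is closed under directed suprema. We also have
$$d\lhd_ne\Rightarrow d\lhd_{n+1}e,\qquad d\lhd_{n+1}e\Rightarrow d_n\lhd_ne.\tag{3}$$

For $n=0$, the first implication follows from $\underline a\,y=\underline a$. For the second, $d_0=d\bot\lhd_0ey$ for all $y$. So if $d_0=a$, then $ey=\underline a=\underline a\,y$ for all $y$, and $e=\underline a$ by extensionality.

Assume (3) for $n$. If $d\lhd_{n+1}e$ and $x\lhd_{n+1}y$, then $dx=dx_n\lhd_ney$, and so $dx\lhd_{n+1}ey$. If $d\lhd_{n+2}e$ and $x\lhd_ny$, then $dx\lhd_{n+1}ey$, and so $d_{n+1}x=(dx)_n\lhd_ney$. This proves (3) for $n+1$.

Write $d\lhd e$ if $d_n\lhd_ne$ for all $n$. By (3), this relation agrees with $\lhd_n$ on $D_n$. It is closed under directed suprema in $d$. Moreover,
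$$d\lhd e\iff dx\lhd ey\ \text{ whenever }x\lhd y.\tag{4}$$
For $\Rightarrow$, use $dx=\bigsqcup_n d_{n+1}x_n$. For $\Leftarrow$, if $x\lhd_ny$ then $d_{n+1}x=(dx)_n\lhd_ney$. Hence $d_{n+1}\lhd_{n+1}e$ for all $n$, and (3) takes care of $d_0$.

*Adequacy.* By (4) and Lemma 3.2, each constant other than $\mathsf{Run}$ is related to its interpretation. Suppose $z\lhd\mathsf{Run}$. Then (4) gives $[\![N]\!]_z\lhd N$ for every term $N$. If $x\lhd y$ and $x_0=b\le\nu(N)$, then $y=\underline b$, so
$$\Phi(z)\,x=[\![N]\!]_z\lhd N=\mathsf{Run}\,y.$$
In all other cases $\Phi(z)\,x=\bot$. Hence $\Phi(z)\lhd\mathsf{Run}$. It follows that the least fixed point of $\Phi$ is related to $\mathsf{Run}$, and so $[\![M]\!]\lhd M$ for all $M$.

If $\mathrm{val}(M,\pi)=a$, we now get $MN_1\dots N_m\approx\underline a$. Evaluating on $\omega$ gives $M\star\pi\Downarrow a$. This proves (2).

By (2), $[\![M]\!]=[\![N]\!]$ implies $M\approx N$. Apply this to the translations of closed λ-terms into $\mathsf K$ and $\mathsf S$. It shows that the theory of $E$ contains $\mathcal H^*$. Since $E$ is nontrivial and $\mathcal H^*$ is maximal consistent, the two theories coincide. ∎

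This completes the proof of Theorem A.

## 6. Proof of Theorem B

All ordered pcas in this section are absolute. To deal with arbitrary geometric morphisms we need the following lemma. It is due to Johnstone [6] for discrete pcas. We include a counting proof that covers the ordered case.

**Lemma 6.1.** *Every geometric morphism $f:\mathsf{RT}(B)\to\mathsf{RT}(A)$ satisfies $f^*\nabla\cong\nabla$.*

*Proof.* A global point of an object $(W,\sim)$ is represented by some $w\in W$ with $[w\sim w]\ne\emptyset$. If the representatives of a family of points indexed by $Z$ share a realizer, they define a map $\nabla Z\to(W,\sim)$ with those values. The pigeonhole principle therefore gives, in either topos:

$(*)$ If $|X|>|A|+|B|+|Z|+\aleph_0$ and $(w_x)_{x\in X}$ are points of an object $W$, then there are an injection $j:Z\to X$ and a map $\nabla Z\to W$ sending each $z$ to $w_{j(z)}$.

Put $H=f^*\nabla$. It preserves finite limits, and $H\emptyset=0$. Each $z\in Z$ gives a point $Hz$ of $HZ$. Let $Z$ be nonempty and let $X$ be as in $(*)$.

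Apply $(*)$ to the points $Hx$ of $HX$, and compose with the image under $H$ of a retraction of $j$. This gives a map $\sigma_Z:\nabla Z\to HZ$ with $\sigma_Z(z)=Hz$. Such a map thus exists for every nonempty set, and in particular for $X$.

Let $I\subseteq HX$ be the image of $\sigma_X$. Transpose its characteristic map and the constant map "true" to two maps $\nabla X\to f_*\Omega$, and let $V\subseteq\nabla X$ be their equalizer. A map $g$ into $\nabla X$ factors through $V$ exactly when $f^*g$ factors through $I$. In particular, every point of $\nabla X$ lies in $V$. By $(*)$ there is an injection $j:Z\to X$ such that $\nabla j$ factors through $V$. So $Hj$ factors through $I$.

If $m$ is a retraction of this $j$, it follows that $Hm\circ\sigma_X:\nabla X\to HZ$ is epic. Since $\Gamma$ preserves epimorphisms, every point of $HZ$ has the form $Hz$. These points are distinct, since $H$ preserves pullbacks and $H\emptyset=0$. Thus $\Gamma H\cong\mathrm{id}$, and the unit of $\Gamma\dashv\nabla$ gives a natural transformation $\eta:H\to\nabla$.

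We have $\eta_X\sigma_X=\mathrm{id}$ and $\eta_Z\sigma_Z=\mathrm{id}$, as can be checked on points. Therefore $\eta_X$ is monic on $I$. Hence $\nabla j\circ\eta_Z=\eta_X\circ Hj$ is monic. So $\eta_Z$ is both monic and split epic. ∎

By this lemma and (P1), $f^*$ acts on predicates and commutes with reindexing and images. Let $\theta:A\to DB$ represent the image under $f^*$ of the predicate $a\mapsto{\downarrow}a$. Every downset is a union of principal downsets, so
$$f^*\varphi\ \dashv\vdash\ \big(x\mapsto\theta[\varphi(x)]\big),\qquad\text{where }\ \theta[\alpha]=\bigcup_{a\in\alpha}\theta(a).\tag{5}$$
If $f$ is a surjection, then $f^*$ reflects entailment.

### Proof of B(2)

**(a) ⇒ (c).** Let $f:\mathsf{RT}(B)\to\mathsf{RT}(A)$ be a surjection, with $B$ a pca.

We first find an antichain. Each $b\in B$ gives a point of $\mathbf B$, and hence of $f_*\mathbf B$. Choose a representative of this point and a realizer $d_b\in A$ of it. If $d_b$ and $d_{b'}$ have a common lower bound, there is a map $\nabla2\to f_*\mathbf B$ with these two points as values. Its transpose is a map $\nabla2\to\mathbf B$ with values $b$ and $b'$. Such a map is constant, so $b=b'$. Thus $C=\{d_b:b\in B\}$ is an antichain, and $b\mapsto d_b$ is injective.

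Next consider the index set
$$J=\{(a,\alpha)\in A\times DA:\ \theta(a)\subseteq\theta[\alpha]\}.$$
Over $J$ we have $\theta(a)\vdash\theta[\alpha]$. By (5) and reflection of entailment, ${\downarrow}a\vdash\alpha$ over $J$. So there is $r\in A$ with
$$ra\in\alpha\quad\text{for all }(a,\alpha)\in J.$$
Since $(a,{\downarrow}a)\in J$, the element $ra$ is defined for every $a$.

The set $\alpha_a=\{x\in A:ra\not\le x\}$ is a downset that does not contain $ra$. Therefore $(a,\alpha_a)\notin J$, and we can choose
$$e(a)\in\theta(a)\setminus\theta[\alpha_a].$$
If $e(a)=e(a')$, then $e(a)\in\theta(a')$. So $a'\notin\alpha_a$, which means $ra\le a'$.

If $B$ were trivial, $ra$ would be a least element of $A$. So $B$ and $C$ are infinite. Take $c(a)=d_{e(a)}$.

**(c) ⇒ (b).** Choose one representative in each nonempty fibre of $c$, and let $\tilde a$ be the representative of $a$. Let $A'$ be the closure under defined application of these representatives together with $k,s,r$. With the induced order, $A'$ is an absolute ordered pca, and $|A'|\le|C|$. The element $a^\circ=r\tilde a\in A'$ satisfies
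$$r(ra)\le a^\circ\le a.$$

We claim that downward closure in $A$ is an equivalence from the tripos of $A'$ to that of $A$. It clearly preserves entailment. It reflects entailment, because a realizer $t\in A$ can be replaced by $t^\circ\in A'$. Finally, every predicate $\varphi$ over $A$ is equivalent to ${\downarrow}(\varphi\cap A')$, using the realizer $\lambda a.r(ra)$. Hence $\mathsf{RT}(A')\simeq\mathsf{RT}(A)$.

The elements $d^\circ$, for $d\in C$, form an antichain in $A'$ of size $|C|$. Form the terms $\mathcal T$ over $A'$. Since $|\mathcal T|\le|C|$, there is an injection $N\mapsto n_N$ from $\mathcal T$ into this antichain. Put
$$\nu(N)=p\,n_N\,(\#N).$$
Applying $p_0$ shows that the names of distinct terms have no common lower bound. So $\nu$ is a total naming, with $u=p_1$. Now apply Proposition 4.1(2).

**(b) ⇒ (a).** A geometric morphism with a section has a faithful inverse image. ∎

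### Proof of B(3)

**(a) ⇒ (c).** Let $f:\mathsf{RT}(B)\to\mathsf{RT}(A)$ be local. Then $f_*$ preserves epimorphisms, so $f^*$ preserves projectives. Hence the assembly $f^*\mathbf A=(A,\theta)$ is projective.

It is covered by the assembly $\{(a,b):b\in\theta(a)\}$, in which $(a,b)$ has the single realizer $b$. A section of this cover gives a function $g:A\to B$ such that $\theta$ is equivalent to the predicate $a\mapsto\{g(a)\}$.

Over the set $\{(a',a):a'\le a\}$ we have ${\downarrow}a'\vdash{\downarrow}a$. So some $t\in B$ satisfies $t\,g(a')=g(a)$ whenever $a'\le a$. Comparing the pairs $(a',a)$ and $(a',a')$ gives $g(a')=g(a)$.

Since $f^*$ reflects entailment, ${\downarrow}a\vdash{\downarrow}a'$ over the same set. A realizer $r$ satisfies $ra\le a'$ for all $a'\le a$, as required.

**(c) ⇒ (d).** Let $A_0$ be the set of minimal elements of $A$. For each $a$, the element $ra$ is the unique member of $A_0$ below $a$. Define $x*y\simeq r(xy)$ on $A_0$. By monotonicity and this uniqueness,
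$$rk\qquad\text{and}\qquad r\big(\lambda xyz.\,(r(xz))(r(yz))\big)$$
serve as $k$ and $s$ for $(A_0,*)$. This pca is nontrivial because $A$ has no least element.

Every subset of $A_0$ is a downset of $A$. This inclusion of predicates preserves entailment: replace a realizer $t$ by $\lambda x.r(tx)$. It reflects entailment: replace $t$ by $rt$. Every predicate $\varphi$ over $A$ is equivalent to $\varphi\cap A_0$, using $r$. So the two triposes are equivalent.

**(d) ⇒ (b)** is Theorem A, and **(b) ⇒ (a)** is trivial. ∎

**Example 6.2.** Let $B$ be a nontrivial pca. Let $TB$ be the ordered pca of nonempty subsets of $B$ under inclusion. Its application is $\alpha\beta=\{ab:a\in\alpha,\ b\in\beta\}$, defined when all these products are defined [4]. Let $T_{\rm fin}B$ consist of its finite members. In both, the antichains are the families of pairwise disjoint sets.

The ordered pca $T_{\rm fin}B$ satisfies B(2c): take $r=\{\lambda x.x\}$ and let $c$ be an injection into the singletons. It fails B(3c), since a two-element set has no least nonempty subset. So $\mathsf{RT}(T_{\rm fin}B)$ has an extensional cover, but no local one.

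The ordered pca $TB$ fails B(2c). That condition would give $r\{b\}\subseteq\{b\}$ for all $b$, and hence $r\alpha=\alpha$ for all $\alpha$. Then $c$ would be injective, although $|C|\le|B|<|TB|$. So $\mathsf{RT}(TB)$ is not a quotient of the realizability topos on any pca, total or not.

## 7. Comparison with van Oosten's cover, and a limit

Van Oosten's cover of $\mathit{Eff}$ is $\mathsf{RT}(B)$, where $B$ is the total pca of partial recursive functions under interrogation [13, §4]. To compute $(ab)(n)$, one first evaluates $a$ at the sequence $\langle n\rangle$. This yields either a result or a query to $b$. The answer to a query is appended to the sequence, and the process repeats. Application is monotone with respect to inclusion of partial functions.

The next proposition shows that Theorem A cannot be obtained by choosing a different presentation of this topos.

**Proposition 7.1.** *For this $B$, the topos $\mathsf{RT}(B)$ is not equivalent to $\mathsf{RT}(E)$ for any absolute extensional algebra $E$.*

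*Proof.* Suppose otherwise, and identify the two toposes. Equivalences preserve projective modest sets. Over any pca these are, up to isomorphism, the subsets of the pca, each element being its own sole realizer [8, 12].

Thus $\mathbf B$ is isomorphic to a $\neg\neg$-closed subobject of $\mathbf E$, and we may identify $\mathbf E$ with a subset $U\subseteq B$. So $\mathbf B$ is isomorphic to a subset $U'\subseteq U$. Since $B$ is total, a tracker of the isomorphism $U'\to\mathbf B$ defines a map on all of $U$. Hence $\mathbf B$ is a retract of $\mathbf E$.

Totality and extensionality give $\mathbf E^{\mathbf E}\cong\mathbf E$. So its retract $\mathbf B^{\mathbf B}$ is projective, and the canonical epimorphism $\mathbf B\to\mathbf B^{\mathbf B}$ splits. This gives $t\in B$ such that $tax=ax$ for all $a,x$, and such that $ta$ depends only on the function $x\mapsto ax$.

Define four finite elements of $B$, which act only in the computation of the value at $0$.

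- $a_0$ queries $0$ and then $1$. It returns $0$ if both answers are $0$.
- $a_1$ does the same, with the queries in the opposite order.
- For $i=0,1$, the element $a_i^+$ extends $a_i$ by returning $0$ at once if the first answer is $1$.

In all other situations they are undefined; in particular, $a_i$ proceeds only after the answer $0$.

The elements $a_0$ and $a_1$ induce the same function, so $d:=ta_0=ta_1$. By monotonicity, $d\subseteq ta_i^+$ for $i=0,1$. The value $(db)(0)$ is defined for some $b$, but not for $b=\emptyset$. Therefore $d(\langle0\rangle)$ is a query, say at $m$, and both $ta_0^+$ and $ta_1^+$ begin with this query.

But $(ta_i^+b)(0)$ is defined for $b=\{(i,1)\}$. This forces $m=i$ for both $i=0$ and $i=1$, a contradiction. ∎

Finally, one cannot add openness to Theorem A, even if extensionality is dropped. The following strengthens the Johnstone–Robinson theorem [7].

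**Proposition 7.2.** *If $B$ is any nontrivial total pca, then no geometric morphism $f:\mathsf{RT}(B)\to\mathit{Eff}$ is open.*

*Proof.* Since $f^*$ preserves the natural numbers object, we may take $\theta(n)=\{\bar n\}$ in (5). If $f$ is open, then $f^*$ preserves implication of subobjects. So a single $q\in B$ maps $\theta[U]\Rightarrow\theta[V]$ into $\theta[U\Rightarrow V]$ for all $U,V\subseteq\mathbb N$. Here $U\Rightarrow V$ is the set of elements mapping $U$ into $V$.

Taking $U=\emptyset$ shows that $qb$ is a numeral for every $b\in B$. Taking $U=\mathbb N$ and $V=\{i\}$ shows that $q(k\bar i)=\overline{n_i}$, where $n_i$ is an index of the constant function with value $i$. In particular $n_0\ne n_1$.

Choose $t\in B$ with $t\,\overline{n_0}=k\bar1$ and $t\bar n=k\bar0$ for $n\ne n_0$. Since $B$ is total, the fixed point theorem gives $b$ with $b=t(qb)$. If $qb=\overline{n_0}$, then $b=k\bar1$ and $qb=\overline{n_1}$. Otherwise $b=k\bar0$ and $qb=\overline{n_0}$. Both cases are contradictory. ∎

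## References

1. H. P. Barendregt, *The Lambda Calculus: Its Syntax and Semantics*, revised edition, North-Holland, 1984.
2. E. Faber and J. van Oosten, More on geometric morphisms between realizability toposes, *Theory Appl. Categ.* 29 (2014), 874–895.
3. P. Hofstra, All realizability is relative, *Math. Proc. Cambridge Philos. Soc.* 141 (2006), 239–264.
4. P. Hofstra and J. van Oosten, Ordered partial combinatory algebras, *Math. Proc. Cambridge Philos. Soc.* 134 (2003), 445–463.
5. J. M. E. Hyland, P. T. Johnstone and A. M. Pitts, Tripos theory, *Math. Proc. Cambridge Philos. Soc.* 88 (1980), 205–232.
6. P. T. Johnstone, Geometric morphisms of realizability toposes, *Theory Appl. Categ.* 28 (2013), 241–249.
7. P. T. Johnstone and E. P. Robinson, A note on inequivalence of realizability toposes, *Math. Proc. Cambridge Philos. Soc.* 105 (1989), 1–3.
8. J. Longley, *Realizability Toposes and Language Semantics*, PhD thesis, University of Edinburgh, 1995.
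9. R. Milner, Fully abstract models of typed λ-calculi, *Theoret. Comput. Sci.* 4 (1977), 1–22.
10. A. Miquel, Implicative algebras: a new foundation for realizability and forcing, arXiv:1802.00528.
11. A. Miquel, Implicative algebras II: completeness w.r.t. Set-based triposes, arXiv:2011.09085.
12. J. van Oosten, *Realizability: An Introduction to its Categorical Side*, Studies in Logic 152, Elsevier, 2008.
13. J. van Oosten, Partial combinatory algebras of functions, arXiv:0905.2665.
14. J. van Oosten and T. Zou, Classical and relative realizability, arXiv:1603.03621.
15. G. Plotkin, LCF considered as a programming language, *Theoret. Comput. Sci.* 5 (1977), 223–255.
16. T. Streicher and B. Reus, Classical logic, continuation semantics and abstract machines, *J. Funct. Programming* 8 (1998), 543–572.
17. J. Zoethout, Third-order functionals on partial combinatory algebras, arXiv:2103.09000.
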